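\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\setlist[enumerate,1]{label=\textup{(\roman*)},leftmargin=2.5em,itemsep=3pt,topsep=5pt}
\setlist[enumerate,2]{label=\textup{(\alph*)}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CR}{\operatorname{CR}}
\newcommand{\Alb}{\operatorname{Alb}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\Hom}{\operatorname{Hom}}
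\newcommand{\SP}{\operatorname{SP}}
\newcommand{\wt}{\widetilde}
\title[Rationally trivial cycles and Lawson homology]{Homotopy of rationally trivial cycles and Lawson homology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\raggedbottom
\begin{abstract}
Hu proved that the closure of rational equivalence in the Chow topology carries the higher Lawson homology of a complex projective variety. We show that the closure is not needed. The group of rationally trivial cycles, and every group of cycles containing it, has the same homotopy groups as the cycle space in degrees at least two. Its fundamental group is the kernel of a period homomorphism on Lawson homology, and the periods also determine the Hausdorff Chow quotient. The rationally trivial cycles are homotopy dense in their closure, locally contractible, or of CW homotopy type exactly when the periods are discrete. On smooth varieties this holds for zero-cycles and divisors. Jacobians of genus four show that it can fail in every positive dimension and every codimension at least three.
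\end{abstract}
\maketitle

\section{Introduction}
The homotopy groups of the space of algebraic cycles on a complex projective variety are its Lawson homology groups. The rationally trivial cycles form a subgroup of this space which is usually not closed. In bounded degree it is a countable union of algebraic subsets, about which very little is known, and a continuous sphere can pass through infinitely many of them. It is therefore not evident that this subgroup has computable homotopy groups.

Lima-Filho suggested that the complicated part of the homotopy of the cycle space should lie in the closure of this subgroup \cite[Section 3.5.3]{LF04}. Hu proved such a statement \cite[Theorem 1.1]{Hu}: the closure is locally contractible and carries all homotopy in degrees at least two. Chen and Hu then studied the quotient by the closure, proving among other things that the closure defines an adequate equivalence relation \cite{CH}. The homotopy groups of the subgroup itself, and whether it is weakly equivalent to its closure, are left open in \cite[Remarks 5.2 and 10.8]{Hu}.

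We answer both questions. The higher homotopy is already carried by the rationally trivial cycles, and in fact by an arbitrary subgroup containing them. A difference from the closure can occur only in the fundamental group. We compute this difference and show that it can be nonzero on a smooth projective variety.

\medskip
\noindent\textit{Conventions.}
Unless stated otherwise, $X$ is a connected reduced complex projective variety of dimension $n$, possibly singular or reducible, and $0\leq p<n$. The group $Z_p(X)$ of $p$-cycles has the Chow topology, and subgroups have the induced topology. Homotopy groups are based at zero, and $L_pH_{2p+m}(X)=\pi_mZ_p(X)$. Following \cite{Hu}, put
\[
 G=G_p(X)=Z_p(X)_{\mathrm{alg}},\qquad R=R_p(X)=Z_p(X)_{\mathrm{rat}},\qquad
 \CR=\CR_p(X)=\overline{R},
\]
and write $Q_p(X)=G/\CR$, $\Lambda_p(X)=\pi_1Q_p(X)$, and $L=L_pH_{2p+1}(X)=\pi_1G$. Hu's theorem says that $Q_p(X)$ is a weak product of circles, that $\CR$ is a retract of $G$ which is path connected, locally contractible and of CW homotopy type, and that
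\begin{equation}\label{eq:hu}
 0\to\pi_1\CR\to L\to\Lambda_p(X)\to0\ \text{ is exact},\qquad
 \pi_m\CR\cong L_pH_{2p+m}(X)\quad(m\geq2).
\end{equation}
Local contractibility means that every neighborhood of a point contains a neighborhood which is nullhomotopic in it. A subset $A$ of a space $Y$ is \emph{homotopy dense} if there is a homotopy $h_t:Y\to Y$ with $h_0=\operatorname{id}$ and $h_t(Y)\subset A$ for all $t>0$. The inclusion of $A$ is then a homotopy equivalence.

A \emph{family} is a map $\rho:T\to G$ from a smooth projective variety, possibly disconnected, which on each component is the difference of two morphisms to Chow varieties of $X$. Let $Z_0(T)^0$ be the group of zero-cycles of degree zero on each component. Linear extension gives $\rho_*:Z_0(T)^0\to G$. We call a cycle \emph{Albanese induced} if it equals $\rho_*w$ for some family $\rho$ and some $w\in Z_0(T)^0$ with zero image in $\Alb(T)$. Define
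\[
 V=V_p(X)=\sum_{\rho}\rho_*H_1(T,\R)\subset L\otimes\R,
\]
with the final topology of its finite dimensional subspaces. In Section~\ref{sec:periods} we show that integration of harmonic one-forms on parameter spaces extends to all continuous paths of cycles. On loops it gives the \emph{period homomorphism} and the countable \emph{period group}
\[
 \per:L\longrightarrow V,\qquad \Pi=\Pi_p(X)=\per(L).
\]
On $\rho_*H_1(T,\Z)$, the map $\per$ is the natural map to $L\otimes\R$. Loops in singular Chow varieties can contribute further periods.

\begin{theorem}\label{thm:main}
Let $X$ be a connected reduced complex projective variety of dimension $n$, and let $0\leq p<n$.
\begin{enumerate}
\item For every subgroup $\Gamma$ with $R_p(X)\subset\Gamma\subset Z_p(X)$, inclusion induces isomorphisms
\begin{equation}\label{eq:higher}
 \pi_m\Gamma\xrightarrow{\ \sim\ }L_pH_{2p+m}(X)\quad(m\geq2),\qquad
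 \pi_1\Gamma\xrightarrow{\ \sim\ }\per^{-1}(V_\Gamma)\subset L,
\end{equation}
where $V_\Gamma\subset V$ is the real vector subspace of periods of paths in $\Gamma$.
\item One has $V_R=0$. Thus there is a canonical exact sequence
\begin{equation}\label{eq:exact}
 0\longrightarrow\pi_1R_p(X)\longrightarrow L_pH_{2p+1}(X)\xrightarrow{\ \per\ }\Pi\longrightarrow0.
\end{equation}
The space $V_{\CR}$ is the largest vector subspace of the closure $\overline\Pi\subset V$, and canonically
\begin{equation}\label{eq:quotient}
 Q_p(X)\cong V/\overline\Pi,\qquad \Lambda_p(X)\cong\Pi/(\Pi\cap V_{\CR}).
\end{equation}
The first is an isomorphism of topological groups.
\item The following conditions are equivalent:
\begin{enumerate}
\item $\Pi$ is discrete in $V$;
\item $\pi_1R_p(X)\to\pi_1\CR_p(X)$ is surjective;
\item $R_p(X)$ is homotopy dense in $\CR_p(X)$;
\item $R_p(X)$ is locally contractible;
\item $R_p(X)$ has CW homotopy type;
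\item every cycle in $\CR_p(X)$ is Albanese induced.
\end{enumerate}
\end{enumerate}
\end{theorem}

There is no topological or algebraic hypothesis on $\Gamma$. On a smooth variety, part (i) applies to every adequate equivalence relation. The case $\Gamma=\CR$ recovers the isomorphisms in \eqref{eq:hu}, which are not used in the proof of (i).

\begin{corollary}\label{cor:zero}
If $X$ is smooth, then $R_0(X)$ is homotopy dense in the Albanese kernel in $Z_0(X)^0$, is locally contractible, and has CW homotopy type. Moreover,
\[
 \pi_1R_0(X)\cong H_1(X,\Z)_{\mathrm{tors}},\qquad \pi_mR_0(X)\cong H_m(X,\Z)\quad(m\geq2).
\]
\end{corollary}

For a K3 surface, for example, every class in $H_2=\Z^{22}$ is represented by a sphere of rationally trivial zero-cycles. This includes the classes on which the holomorphic two-form is nonzero, although that form vanishes along algebraic families of rationally equivalent cycles \cite{Mumford}. The spheres we construct are only continuous, and they oscillate infinitely often.

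It is natural to hope that the conditions of (iii) hold on every smooth projective variety, so that the two groups $R$ and $\CR$ could be interchanged in all homotopy statements. This is false.

\begin{theorem}\label{thm:range}
\leavevmode
\begin{enumerate}
\item If $X$ is smooth, the conditions of Theorem~\ref{thm:main}\textup{(iii)} hold for $p=0$ and $p=n-1$. For $p=n-2\geq1$, they hold if and only if every algebraically trivial codimension two cycle with zero Abel--Jacobi invariant is Albanese induced.
\item Let $J$ be the Jacobian of a very general curve of genus four. For $1\leq p\leq n-3$, the conditions fail on $X=J\times\PP^{n-4}$. In particular, $R_p(X)\to\CR_p(X)$ is not a weak equivalence, and $R_p(X)$ is neither locally contractible nor of CW homotopy type.
\end{enumerate}
\end{theorem}

Several ingredients adapt earlier ideas. The period map is modelled on Walker's morphic Abel--Jacobi map \cite{Walker}; we construct it directly because we need a continuous lift to the universal cover. Roitman's theorem was used in \cite[Proposition 3.3]{Hu} to approximate a single zero-cycle by rationally trivial ones. We make the approximation continuous in families by adding small rapidly traversed loops, as in convex integration \cite{Gromov}. The example combines Ceresa's theorem \cite{Ceresa} with a relation coming from pencils, of the kind studied by Colombo and van Geemen \cite{CvG}. Products of a loop with a homologically trivial cycle were used to produce Lawson classes in \cite{Walker,HuAJ}.

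Section~\ref{sec:periods} constructs the periods. Sections~\ref{sec:accessible}--\ref{sec:deformation} prove that all cycles of period zero can be deformed instantly into $R$. Theorem~\ref{thm:main} is deduced in Section~\ref{sec:homotopy}, and Section~\ref{sec:jacobians} treats the Jacobians of genus four.

\section{Periods of paths of cycles}\label{sec:periods}
We use the following facts, for which see \cite[Section 2 and Lemma 3.5]{Hu}. Fix a projective embedding of $X$, and let $G_d\subset G$ consist of the differences of effective cycles of total degree at most $d$. These sets are compact, $G$ is a Hausdorff topological group with their final topology, and each compact subset of $G$ lies in some $G_d$. The group $G$ is open in $Z_p(X)$ and has the structure of a connected CW complex. For a family $\rho$, the homomorphism $\rho_*$ is continuous and maps $R_0(T)$ into $R$. Each element of $R$ is a sum of differences $\rho(\infty)-\rho(0)$ for families over $\PP^1$.

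Resolving products of components of Chow varieties shows that $G_d$ is the image of a family. Disjoint unions of families are families, and so are their sums on products of parameter spaces.

If a family $\rho:T\to G$ has image $K$, the equivalence relation $E=T\times_KT$ is Zariski closed, because addition of effective cycles is a morphism. The quotient of a compact semialgebraic set by a closed semialgebraic equivalence relation is a semialgebraic set, with semialgebraic quotient map \cite{Brumfiel}. In particular, $G_d$ is a compact polyhedron and $L$ is countable. Hence $V$ has countable dimension. It is a topological vector space whose compact subsets span finite dimensional subspaces.

Let $u:\wt G\to G$ be the universal covering group. Its elements are homotopy classes of paths starting at zero, and $\ker u=L$. For a subgroup $\Gamma\subset G$, write $\wt\Gamma=u^{-1}(\Gamma)$. For smooth projective $T$, let $\wt Z(T)$ be the universal cover of $Z_0(T)^0$, and let
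\[
 \alpha_T:\wt Z(T)\longrightarrow H_1(T,\R)
\]
be the lift of the Albanese homomorphism. We also write $\rho_*$ for the maps induced by a family on universal covers and on homology.

By a harmonic form on $T$ we mean the real part of a holomorphic one-form. Each class in $H^1(T,\R)$ has a unique harmonic representative, and this choice commutes with pullback by morphisms.

\begin{lemma}\label{lem:primitive}
Let $\rho:T\to G$ be a family with image $K$. Choose a surjective morphism from a smooth projective variety onto $E=T\times_KT$, and let $r_1,r_2$ be its two components. Let $\omega$ be a harmonic form on $T$ with $r_1^*\omega=r_2^*\omega$. Then each $z\in K$ has an open neighborhood carrying a continuous function $\phi$ with $d(\phi\circ\rho)=\omega$. Two such functions differ by a locally constant function.
\end{lemma}
\begin{proof}
Let $\psi_1,\psi_2$ be primitives of $\omega$ on open sets $O_1,O_2\subset T$. The function $\psi_1(x)-\psi_2(y)$ is locally constant on $E\cap(O_1\times O_2)$, since this is true after pullback by the proper surjection $(r_1,r_2)$. Fixing $y$, we see that local primitives are locally constant on the fiber $F=\rho^{-1}(z)$.

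The germs of primitives vanishing on $F$ therefore form a section of the sheaf of primitives over the compact set $F$. It extends to a primitive $\psi$ on an open set $O'\supset F$. The locally constant function $\psi(x)-\psi(y)$ on $E\cap(O'\times O')$ vanishes on $F\times F$. By compactness it vanishes over an open neighborhood $O$ of $z$ with $\rho^{-1}(O)\subset O'$. Thus $\psi$ descends to a function $\phi$ on $O$. Both the continuity of $\phi$ and the last assertion follow because $\rho$ is a quotient map onto $K$.
\end{proof}

These local primitives define $\int_\gamma\omega$ for every continuous path $\gamma$ in $K$. The integral is invariant under homotopy with fixed endpoints, and it is the usual one on paths coming from $T$. In particular, the class of $\omega$ comes from $H^1(K,\R)$. The next lemma is the degree one case of Deligne's descent of weights \cite[Section 8.2]{DeligneIII}.

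\begin{lemma}\label{lem:relations}
For each family $\rho:T\to G$ there are a family $\rho':T'\to G$ extending $\rho$, with $T$ a union of components of $T'$, a smooth projective variety $T''$, and morphisms $r_1,r_2:T''\to T'$ with $\rho'r_1=\rho'r_2$, such that
\[
 \ker\bigl(\rho_*:H_1(T,\Q)\to L\otimes\Q\bigr)=H_1(T,\Q)\cap\im(r_{1*}-r_{2*}).
\]
The same holds with real coefficients. In particular, this kernel is a sub-Hodge structure.
\end{lemma}
\begin{proof}
Choose $d$ so large that $\rho(T)\subset G_d$ and the finite dimensional kernel vanishes in $H_1(G_d,\Q)$. Let $T'$ be the disjoint union of $T$ and a family onto $G_d$, and take $r_1,r_2$ as in Lemma~\ref{lem:primitive}. The right side is clearly contained in the left. If a class in $H^1(T',\R)$ annihilates $\im(r_{1*}-r_{2*})$, its harmonic representative satisfies the hypothesis of Lemma~\ref{lem:primitive}. The class then comes from $G_d$ and annihilates the left side. This proves the opposite inclusion.
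\end{proof}

\begin{proposition}\label{prop:period}
There is a continuous homomorphism $\alpha:\wt G\to V$ such that
\begin{equation}\label{eq:compatible}
 \alpha\circ\rho_*=\rho_*\circ\alpha_T
\end{equation}
for every family $\rho:T\to G$. Put $\per=\alpha|_L$ and $\Pi=\alpha(L)$. Then $\alpha(\wt R)=\Pi$, and $\alpha$ is constant along every path in $\wt R$.
\end{proposition}
\begin{proof}
Let $\chi\in\Hom(L,\R)=H^1(G,\R)$. For a family $\rho$, the harmonic representative $\omega_{\chi,\rho}$ of $\rho^*\chi$ satisfies the hypothesis of Lemma~\ref{lem:primitive}. Given a path $\gamma$ in $G$, choose a family whose image contains it, and put $I_\chi(\gamma)=\int_\gamma\omega_{\chi,\rho}$. A local primitive for a disjoint union of two families restricts to a local primitive for each. Hence $I_\chi(\gamma)$ is independent of $\rho$. It is homotopy invariant because a homotopy lies in some $G_d$.

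For two families $\rho,\rho'$, the form attached to their sum on $T\times T'$ is $\operatorname{pr}_1^*\omega_{\chi,\rho}+\operatorname{pr}_2^*\omega_{\chi,\rho'}$. If $\phi,\phi',\phi''$ are local primitives for the three families, then $\phi''(z+z')-\phi(z)-\phi'(z')$ is locally constant on $\rho(T)\times\rho'(T')$, as one checks on $T\times T'$. Thus $I_\chi(\gamma+\gamma')=I_\chi(\gamma)+I_\chi(\gamma')$.

The number $I_\chi(\gamma)$ is linear in $\chi$ and depends only on the restriction of $\chi$ to the finite dimensional space $\rho_*H_1(T,\R)$. There is therefore a unique vector $\alpha(\gamma)$ in this space with $\chi(\alpha(\gamma))=I_\chi(\gamma)$ for all $\chi$. This defines a homomorphism $\alpha:\wt G\to V$. On the locally path connected space $u^{-1}(G_d)$, it is locally a constant plus a map to a finite dimensional subspace whose coordinates are local primitives. Hence $\alpha$ is continuous.

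By construction, \eqref{eq:compatible} holds on the classes of the paths $[\gamma(t)]-[\gamma(0)]$, where $\gamma$ is a path in $T$. These generate $\wt Z(T)$, since their endpoints generate $Z_0(T)^0$ and the loops among them generate $\pi_1Z_0(T)^0=H_1(T,\Z)$ \cite{DoldThom}.

Finally, \eqref{eq:compatible} for families over $\PP^1$ shows that each element of $R$ has a lift in $\ker\alpha$. Thus $\alpha(\wt R)=\Pi$. A path in this countable set is constant.
\end{proof}

\begin{lemma}\label{lem:section}
There is a continuous map $\sigma:V\to\wt G$ with $\sigma(0)=0$, $\alpha\sigma=\operatorname{id}$, and
\[
 \sigma(v+v')-\sigma(v)-\sigma(v')\in\wt R\qquad(v,v'\in V).
\]
In particular, $\alpha$ is an open surjection.
\end{lemma}
\begin{proof}
Let $C$ be a smooth connected projective curve. For a divisor $D$ of large degree $k$, the map $\operatorname{Sym}^kC\to J(C)$, $D'\mapsto[D'-D]$, is a fiber bundle. Take $D$ effective, lift the projection $H_1(C,\R)\to J(C)$ through $D$, and subtract $D$. We obtain a continuous map $H_1(C,\R)\to Z_0(C)^0$ which sends $0$ to $0$ and is additive modulo linear equivalence. Its lift to $\wt Z(C)$ through zero is a section of $\alpha_C$.

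The first homology of a smooth projective variety $T$ is carried by finitely many smooth curves, by the Lefschetz hyperplane theorem. Choosing a linear splitting gives a continuous section $e_T$ of $\alpha_T$, with $e_T(0)=0$, which is additive modulo rational equivalence.

Choose a basis of $V$ of the form $v_i=\rho_{i*}\delta_i$, with $\delta_i\in H_1(T_i,\R)$, and set
\begin{equation}\label{eq:sigma}
 \sigma\Bigl(\sum_it_iv_i\Bigr)=\sum_i\rho_{i*}e_{T_i}(t_i\delta_i).
\end{equation}
This map is continuous on finite dimensional subspaces, hence on $V$, and has the stated properties. A continuous homomorphism with a continuous section is open.
\end{proof}

\section{Maps accessible from rational equivalence}\label{sec:accessible}
We write $z\equiv z'$ when $z-z'\in R$.

\begin{definition}
A continuous map $g:K\to G$ is \emph{accessible} if there is a continuous map $h:K\times[0,1]\to G$ with $h_0=g$ and $h_t(K)\subset R$ for all $t>0$. We call $h$ an \emph{access homotopy}, and write $g\approx g'$ if $g-g'$ is accessible.
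\end{definition}

The accessible maps on $K$ form a group which contains all continuous maps into $R$. They take values in $\CR$. Accessibility is preserved by precomposition with continuous maps, and by the homomorphisms $\rho_*:Z_0(T)^0\to G$.

\subsection{Corrugation}
\begin{lemma}\label{lem:corrugation}
Let $B$ be compact, and let $a:B\times[0,1]\times\R\to G$ be continuous. Suppose that
\begin{enumerate}
\item $a(b,0,t)=a(b,s,0)=0$;
\item $a(b,s,t+t')\equiv a(b,s,t)+a(b,s,t')$;
\item $a(b,s,t)\in R$ whenever $t\in\Q$.
\end{enumerate}
Then $(b,t)\mapsto a(b,1,t)$ is accessible on $B\times\R$.
\end{lemma}
\begin{proof}
We omit $b$ from the notation; all formulas are continuous in it. For real $\tau\geq0$, define
\[
 \ell_\tau(s)=a(s,\tau)-a(1,s\tau),\qquad 0\leq s\leq1.
\]
By (i), this is a loop at zero. It tends to zero as $\tau\to0$, uniformly in $b$ and $s$.

Let $\tau>0$ be rational. Call a loop $c:[0,1]\to G$ at zero \emph{$\tau$-admissible} if $c(s)\equiv-a(1,s\tau)$ for all $s$. For such a loop, (ii) and (iii) give
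\begin{equation}\label{eq:corrected}
 a(1,t)+c(\{t/\tau\})\in R\qquad(t\in\R),
\end{equation}
where braces denote the fractional part. The left side is continuous in $t$. By (iii), $\ell_\tau$ is $\tau$-admissible.

Put $\kappa(s)=\min(s,1-s)$. Consider the two homotopies, with parameter $0\leq\lambda\leq1$,
\begin{align*}
 s&\longmapsto\ell_\tau(s)-\ell_{\lambda\tau}(s)+2\ell_{\lambda\tau/2}(s),\\
 s&\longmapsto\ell_{\tau/2}\bigl(s+\lambda\kappa(s)\bigr)+\ell_{\tau/2}\bigl(s-\lambda\kappa(s)\bigr).
\end{align*}
The first joins $\ell_\tau$ to $2\ell_{\tau/2}$. It consists of $\tau$-admissible loops, since $\ell_{\lambda\tau}(s)\equiv2\ell_{\lambda\tau/2}(s)$ by (ii). The second joins $2\ell_{\tau/2}$ to $s\mapsto\ell_{\tau/2}(\{2s\})$. It too consists of $\tau$-admissible loops, by (ii) and the $\tau/2$-admissibility of $\ell_{\tau/2}$.

Inserting these homotopies in \eqref{eq:corrected} joins $a(1,t)+\ell_\tau(\{t/\tau\})$ to $a(1,t)+\ell_{\tau/2}(\{2t/\tau\})$ through maps into $R$. For $\tau=2^{-k}$, run this homotopy as the time decreases from $2^{-k}$ to $2^{-k-1}$. At each time, the term added to $a(1,t)$ is a signed sum of at most four values of loops $\ell_{\tau'}$ with $\tau'\leq\tau$. It tends uniformly to zero. The homotopy therefore extends continuously to time zero, with value $a(1,t)$.
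\end{proof}

\subsection{Extension and descent}
\begin{lemma}\label{lem:extension}
Let $(Y,Y')$ be a CW pair and let $g:Y\to G$ be accessible. Every access homotopy for $g|_{Y'}$ extends to one for $g$. Consequently, a continuous map on a CW complex is accessible if its composite with each characteristic map is accessible.
\end{lemma}
\begin{proof}
Let $h$ and $h'$ be access homotopies on $Y$ and $Y'$. The difference $h'-h$ maps $Y'\times[0,1]$ into $R$ and is zero at time zero. By the homotopy extension property with target $R$, it extends to $k:Y\times[0,1]\to R$ with $k_0=0$. Then $h+k$ is the required extension. The last assertion follows by induction on skeleta.
\end{proof}

\begin{lemma}\label{lem:descent}
Let $f:Y\to K$ be a continuous semialgebraic surjection of compact semialgebraic sets, and let $g:K\to G$ be continuous. If $gf$ is accessible on a neighborhood of each point of $Y$, then $g$ is accessible.
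\end{lemma}
\begin{proof}
Cover $Y$ by finitely many compact semialgebraic sets on which $gf$ is accessible, and replace $Y$ by their disjoint union. We may then assume that $gf$ is accessible. We argue by induction on $\dim K$, starting with the empty set.

By Hardt's triviality theorem and triangulation \cite[Chapter 9]{BCR}, there is a closed semialgebraic subset $K'\subset K$ of smaller dimension such that $f$ has a continuous section $s$ over $K\setminus K'$. By induction, $g|_{K'}$ has an access homotopy $h'$. Put $Y'=f^{-1}(K')$. The pair $(Y,Y')$ is triangulable, so Lemma~\ref{lem:extension} extends the pullback of $h'$ to an access homotopy $h$ for $gf$.

The set $Y''=Y'\cup s(K\setminus K')$ is closed in $Y$ and maps onto $K$. Thus $Y''\times[0,1]\to K\times[0,1]$ is a quotient map. The homotopy $h$ is constant on its fibers and descends to an access homotopy for $g$.
\end{proof}

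\section{Zero-cycles on smooth varieties}\label{sec:zero}
In this section we apply Section~\ref{sec:accessible} to the pair $R_0(T)\subset Z_0(T)^0$. We use Roitman's theorem that a torsion class in $\operatorname{CH}_0(T)$ with zero Albanese image vanishes \cite{Roitman}.

\begin{proposition}\label{prop:zero}
Let $T$ be smooth and projective. Every continuous map from a compact space to the Albanese kernel in $Z_0(T)^0$ is accessible.
\end{proposition}
\begin{proof}
We may assume that $T$ is connected. In dimension at most one the Albanese kernel is $R_0(T)$, so assume $k=\dim T\geq2$. Embed $T$ in a projective space. Let $S$ be the Zariski open subset of the Grassmannian parametrizing linear subspaces of codimension $k-1$ which meet $T$ transversally. It is connected and carries a smooth family of connected curves $C_b\subset T$.

Fix one member $C$. As in Lemma~\ref{lem:section}, choose a continuous map
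\[
 e:H_1(C,\R)\longrightarrow Z_0(T)^0,\qquad e(0)=0,
\]
such that $e(v)$ is a divisor on $C$ representing the image of $v$ in $J(C)$.

\smallskip
\noindent\emph{Step 1: moving the curve.}
Let $B\subset S$ be a closed coordinate ball with center $0$, and identify the groups $H_1(C_b,\R)$, $b\in B$, by parallel transport. The relative Abel map in large degree is a fiber bundle. The same construction therefore gives a continuous map $e_B(b,v)$, with $e_B(b,0)=0$, whose value is a divisor on $C_b$ representing $v$.

For an integral class $\delta$, put
\[
 a(b,s,t)=e_B(sb,t\delta)-e_B(0,t\delta).
\]
Conditions (i) and (ii) of Lemma~\ref{lem:corrugation} are immediate. For rational $t$, the two terms are torsion in $\operatorname{CH}_0(T)$. They have the same Albanese image, because the image of $\delta$ in $H_1(T,\Z)$ is constant on $B$. Roitman's theorem gives condition (iii). Thus $e_B(b,t\delta)\approx e_B(0,t\delta)$. Expanding $v$ in an integral basis and using additivity modulo $R_0(T)$, we obtain $e_B(b,v)\approx e_B(0,v)$ as maps of $(b,v)$.

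Two choices of divisors on the same curve differ by a map into $R_0(T)$. We can therefore chain such balls along a path from the parameter of $C$ to the center of $B$. If $\theta$ is parallel transport along the path, then
\begin{equation}\label{eq:transport}
 e_B(b,\theta v)\approx e(v).
\end{equation}
For a closed path this gives $e(\theta v-v)\approx0$.

The incidence variety over the whole Grassmannian is a Grassmann bundle over $T$. By the global invariant cycle theorem \cite[Th\'eor\`eme 4.1.1]{DeligneII}, the monodromy invariants in $H^1(C,\R)$ are therefore the image of $H^1(T,\R)$. Dually, the vectors $\theta v-v$ span the kernel of $H_1(C,\R)\to H_1(T,\R)$. Choosing a basis among them shows that
\begin{equation}\label{eq:vanishing}
 e\ \text{ is accessible on }\ \ker\bigl(H_1(C,\R)\to H_1(T,\R)\bigr).
\end{equation}

\smallskip
\noindent\emph{Step 2: moving a point.}
Let $x_0\in T$. Choose general linear forms $l_1,\ldots,l_k$ vanishing at $x_0$, and a form $l_0$ with $l_0(x_0)\neq0$. The functions $y_i=l_i/l_0$ are local coordinates at $x_0$. By Bertini's theorem, any $k-1$ of the equations $l_i=0$ define a point of $S$.

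For $x$ near $x_0$, let $x^{(i)}$ be the point with coordinates $(y_1(x),\ldots,y_i(x),0,\ldots,0)$. The points $x^{(i-1)}$ and $x^{(i)}$ lie on the curve obtained by fixing all coordinates except $y_i$. Its parameter $b_i(x)$ varies continuously in a ball $B_i\subset S$. The class of their difference is a continuous map to the relative Jacobian, which lifts near $x_0$ to real homology. Thus
\[
 [x^{(i)}]-[x^{(i-1)}]\equiv e_{B_i}\bigl(b_i(x),v_i(x)\bigr)
\]
with $v_i$ continuous. Summing and using \eqref{eq:transport}, we get $[x]-[x_0]\approx e(v(x))$ near $x_0$, for a continuous map $v$ to $H_1(C,\R)$.

Declare two points $x,x'$ equivalent if the constant $[x]-[x']-e(v)$ is accessible for some $v$. The equivalence classes are open, so there is only one. Hence, for a fixed base point $x_*$, every point of $T$ has a neighborhood on which
\begin{equation}\label{eq:point}
 [x]-[x_*]\approx e(v(x)),\qquad v\ \text{continuous}.
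\end{equation}

\smallskip
\noindent\emph{Step 3: the Albanese kernel.}
Let $Y\subset T^d\times T^d$ be the closed subvariety on which $f=\sum_i([x_i]-[x_i'])$ has zero Albanese image. By \eqref{eq:point}, locally on $Y$ we have $f\approx e\circ w$ with $w$ continuous. Accessible maps have zero Albanese image by continuity. So the image of $w$ in $H_1(T,\R)$ lies in the integral lattice and is locally constant.

The map $H_1(C,\Z)\to H_1(T,\Z)$ is surjective. Subtracting an integral vector from $w$ changes $e\circ w$ by a map into $R_0(T)$, and locally places $w$ in the kernel in \eqref{eq:vanishing}. Thus $f$ is locally accessible. Its image is a semialgebraic quotient of $Y$ by \cite{Brumfiel}, so Lemma~\ref{lem:descent} shows that the inclusion of $f(Y)$ is accessible. Every compact subset of the Albanese kernel lies in $f(Y)$ for large $d$.
\end{proof}

\section{Deformation into the rationally trivial cycles}\label{sec:deformation}
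We return to arbitrary $X$ and $p$. The map
\[
 \nu:\wt G\longrightarrow\ker\alpha,\qquad\nu(z)=z-\sigma\alpha(z),
\]
is a retraction, and is additive modulo $\wt R$ by Lemma~\ref{lem:section}.

\begin{lemma}\label{lem:family}
Let $\rho:T\to G$ be a family, let $K$ be compact, and let $g:K\to\wt Z(T)$ be continuous. There are a family $\rho':T'\to G$ and a continuous map $g':K\to\ker\alpha_{T'}$ with $\nu\rho_*g=\rho'_*g'$. In particular, $u\nu\rho_*g$ is accessible.
\end{lemma}
\begin{proof}
Only finitely many terms of \eqref{eq:sigma} occur in $\sigma\alpha\rho_*g$. Adjoining their parameter spaces to $T$, we may write $\nu\rho_*g=\rho_*g_1$ with $g_1:K\to\wt Z(T)$ continuous. By \eqref{eq:compatible}, the map $\alpha_Tg_1$ takes values in the kernel of $\rho_*:H_1(T,\R)\to V$.

Apply Lemma~\ref{lem:relations}. A linear splitting gives a continuous map $w:K\to H_1(T'',\R)$ with $(r_{1*}-r_{2*})w=\alpha_Tg_1$. Put
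\[
 g'=g_1-(r_{1*}-r_{2*})\,e_{T''}\circ w.
\]
Then $\alpha_{T'}g'=0$, and $\rho'_*g'=\rho_*g_1$ because $\rho'r_1=\rho'r_2$. The projection of $g'$ to $Z_0(T')^0$ is accessible by Proposition~\ref{prop:zero}. So is its image under $\rho'_*$.
\end{proof}

\begin{theorem}\label{thm:deformation}
There is a homotopy $h_t:\wt G\to\wt G$, $0\leq t\leq1$, such that
\[
 h_0=\nu,\qquad h_t(0)=0,\qquad h_t(\wt G)\subset\wt R\quad(t>0).
\]
\end{theorem}
\begin{proof}
Let $\iota$ be a section of $u$ over an open neighborhood of zero, with $\iota(0)=0$. Fix $d$ and a family $\rho:T\to G$ onto $G_d$. Take a small closed ball in $T$ around a point $x_0\in\rho^{-1}(0)$. On it we have $\iota\rho=\rho_*g$, where $g$ is the lift of $x\mapsto[x]-[x_0]$ with $g(x_0)=0$. By Lemma~\ref{lem:family}, $u\nu\iota\rho$ is accessible on this ball.

The interiors of these balls cover $\rho^{-1}(0)$. They therefore cover $\rho^{-1}(U_d)$ for some compact semialgebraic neighborhood $U_d$ of zero in $G_d$. Lemma~\ref{lem:descent} shows that $u\nu$ is accessible on $\iota(U_d)$, which is a neighborhood of zero in $u^{-1}(G_d)$. We also note that
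\begin{equation}\label{eq:localimage}
 \iota(U_d)\subset\rho_*\wt Z(T).
\end{equation}

Now let $g:D\to\wt G$ be a continuous map from a closed disk. Choose a homotopy $g_s$ with $g_0=0$ and $g_1=g$. Its projection lies in some $G_d$. For a sufficiently fine subdivision $0=s_0<\cdots<s_N=1$, every difference $g_{s_i}-g_{s_{i-1}}$ takes values in $\iota(U_{2d})$. Since
\[
 u\nu g\equiv\sum_{i=1}^Nu\nu(g_{s_i}-g_{s_{i-1}}),
\]
the map $u\nu g$ is accessible.

The covering space $\wt G$ is a CW complex, so $u\nu$ is accessible by Lemma~\ref{lem:extension}. Lift an access homotopy to a homotopy $h_t$ starting at $\nu$. Finally subtract the path $h_t(0)$, which starts at zero and lies in $\wt R$.
\end{proof}

\begin{corollary}\label{cor:closure}
One has $\wt{\CR}=\alpha^{-1}(\overline\Pi)$. A cycle is Albanese induced if and only if its lifts lie in $\alpha^{-1}(\Pi)$.
\end{corollary}
\begin{proof}
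Theorem~\ref{thm:deformation} puts $\ker\alpha$ in the closure of $\wt R$. Hence $\wt R$ is dense in $\ker\alpha+L=\alpha^{-1}(\Pi)$. Both $u$ and $\alpha$ are open, so taking inverse images commutes with closure. This proves the first assertion.

A zero-cycle with zero Albanese image has a lift in $\ker\alpha_T$. By \eqref{eq:compatible}, an Albanese induced cycle therefore has a lift in $\ker\alpha$. Conversely, the preceding proof writes each $z\in\wt G$ as a sum of elements of some $\iota(U_{2d})$. By \eqref{eq:localimage}, $z$ lies in $\rho_*\wt Z(T)$ for some family. If $\alpha(z)=0$, then $z=\nu(z)$, and Lemma~\ref{lem:family} shows that $u(z)$ is Albanese induced.
\end{proof}

Since every element of $\wt G$ comes from a family, \eqref{eq:compatible} determines $\alpha$ uniquely.

\section{The homotopy calculation}\label{sec:homotopy}
\subsection{A shrinking lemma}
For a connected based CW complex $B$, the Dold--Thom theorem gives a natural isomorphism $\pi_j\SP^\infty B\cong H_j(B,\Z)$, $j\geq1$, under which $B\to\SP^\infty B$ induces the Hurewicz map \cite{DoldThom}. We also use the stable range of Dold and Puppe \cite[12.11]{DoldPuppe} in the following weak form. For each $j$ there is an integer $d$, independent of $B$, such that $\pi_j\SP^dB\to\pi_j\SP^\infty B$ is an isomorphism.

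\begin{lemma}\label{lem:shrinking}
Let $P$ be a topological abelian group and let $j\geq1$. Let $P=Y_0\supset Y_1\supset\cdots$ be subsets containing zero, such that each neighborhood of zero contains some $Y_l$. Let $c_l\in H_j(Y_l,\Z)$ be classes with $c_{l+1}\mapsto c_l$. Then every based map $f:S^j\to P$ with Hurewicz class $c_0$ is nullhomotopic.
\end{lemma}
\begin{proof}
Suppose $c_l$ has a nonzero summand on a path component $A_l$ of $Y_l$. Then $c_{l+1}$ has a nonzero summand on some path component $A_{l+1}\subset A_l$ of $Y_{l+1}$, and so on. Concatenating paths in these nested sets gives a path in $Y_l$ which ends at zero. Thus $0\in A_l$, and we may replace each $Y_l$ by its path component of zero.

Let $B_l$ be the realization of the singular complex of $Y_l$, and choose $d$ as above. Represent $c_l$ by a based map $f_l:S^j\to\SP^dB_l$. For $f_0$ take a lift of $f$ to $B_0$, up to homotopy. The maps $f_l$ and $f_{l+1}$ are based homotopic in $\SP^dB_l$. Addition maps this space continuously to the $d$-fold sum $Y_l+\cdots+Y_l\subset P$. Since $d$ is fixed, these sums shrink to zero. The infinite concatenation of the homotopies therefore extends to a nullhomotopy of $f$.
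\end{proof}

\subsection{Subgroups containing rational equivalence}
Fix a subgroup $\Gamma$ with $R\subset\Gamma\subset G$. Let $\wt\Gamma^0$ be the path component of zero in $\wt\Gamma$, and define $V_\Gamma=\alpha(\wt\Gamma^0)$. A path $\eta$ starting at zero in a topological abelian group will be extended to $\R$ by the rule $\eta(y+1)=\eta(y)+\eta(1)$.

The first part of the next proposition is the vector group case of Yamabe's theorem \cite{Yamabe}. We recall its proof because the same construction is needed afterwards.

\begin{proposition}\label{prop:component}
The set $V_\Gamma$ is a real vector subspace of $V$, and $\wt\Gamma^0=\wt\Gamma\cap\alpha^{-1}(V_\Gamma)$.
\end{proposition}
\begin{proof}
Let $\eta$ be a path in $\wt\Gamma$ starting at zero, and let $U$ be the span of the image of $\alpha\eta$. Choose reparametrized initial segments $\eta_1,\ldots,\eta_k$ of $\eta$ such that the vectors $\alpha\eta_i(1)$ form a basis of $U$. In this basis, the map $y\mapsto\sum_i\alpha\eta_i(y_i)$ from $\R^k$ to $U$ is at bounded distance from the identity. It is surjective by Brouwer's theorem, so $U\subset V_\Gamma$. Thus the subgroup $V_\Gamma$ is a union of vector subspaces, hence a vector subspace.

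For the second assertion it suffices to show that $\wt\Gamma\cap\ker\alpha\subset\wt\Gamma^0$. If $z$ is in this intersection, then $t\mapsto h_t(z)$ is a path in $\wt\Gamma$ from $z$ to $h_1(z)$. The set $h_1(\wt G)\subset\wt R$ is path connected and contains zero.
\end{proof}

\begin{proposition}\label{prop:relative}
One has $\pi_m(G,\Gamma)=0$ for all $m\geq2$.
\end{proposition}
\begin{proof}
Let $P$ be the group of paths in $\wt G$ which start at zero and end in $\wt\Gamma$, with the compact-open topology. For $j=m-1\geq1$,
\[
 \pi_m(G,\Gamma)=\pi_m(\wt G,\wt\Gamma)=\pi_jP.
\]
Let $f:S^j\to P$ be a based map, and put $v(x)=\alpha(f(x)(1))$. Subtract from $f(x)$ the loop
\[
 s\longmapsto\sigma\bigl(\alpha(f(x)(s))-s\,v(x)\bigr).
\]
This does not change the homotopy class of $f$, as one sees by scaling the argument of $\sigma$. We may thus assume that $\alpha(f(x)(s))=s\,v(x)$.

Choose a basis $v(x_1),\ldots,v(x_k)$ of the span of $v(S^j)$, and use it to identify this span with $\R^k$. Let $\eta_i$ be the image under $f$ of a path from the base point to $x_i$. On the manifold $M=S^j\times\R^k$, define
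\[
 \Phi(x,y)=f(x)+\sum_i\eta_i(y_i)\in P.
\]
Then $\alpha(\Phi(x,y)(s))=sF(x,y)$ for a continuous map $F:M\to\R^k$, and $F(x,y)-y$ is bounded. In particular, $F$ is proper and properly homotopic to the projection.

For $l\geq1$, let $M_l$ be the inverse image under $F$ of the open ball of radius $1/l$ about zero, and put $M_0=M$. Pull back the generator of the top compactly supported cohomology of the ball, or of $\R^k$ when $l=0$. Poincar\'e duality gives classes
\[
 b_l\in H^k_c(M_l,\Z)\cong H_j(M_l,\Z),\qquad b_{l+1}\mapsto b_l.
\]
With suitable orientations, $b_0=[S^j\times\{0\}]$.

Using Theorem~\ref{thm:deformation}, define a continuous map from $M\times[0,1]$ to the group of all paths in $\wt G$ starting at zero by
\[
 \Psi(x,y,t)=\Phi(x,y)-h_t\circ\Phi(x,y).
\]
For $t>0$ its values lie in $P$. For $t=0$ its value is the path $s\mapsto\sigma(sF(x,y))$, so $\Psi$ vanishes on $F^{-1}(0)\times\{0\}$. Set
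\[
 Y_0=P,\qquad Y_l=\{0\}\cup\Psi\bigl(M_l\times(0,1/l]\bigr)\quad(l\geq1).
\]
The compact sets $\overline{M_l}\times[0,1/l]$ decrease to $F^{-1}(0)\times\{0\}$. Hence each neighborhood of zero in $P$ contains some $Y_l$. The classes $c_l=\Psi(\cdot,1/l)_*b_l$ for $l\geq1$ and $c_0=\Psi(\cdot,1)_*b_0$ are compatible.

By Lemma~\ref{lem:shrinking}, the sphere $x\mapsto\Psi(x,0,1)=f(x)-h_1\circ f(x)$ is nullhomotopic in $P$. The sphere $x\mapsto h_1\circ f(x)$ lies in the space of paths in $\wt R$ starting at zero, which is a contractible subspace of $P$. Therefore $f$ is nullhomotopic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(i)} and \textup{(ii)}]
Since $G$ is the path component of zero in $Z_p(X)$, we may replace $\Gamma$ by $\Gamma\cap G$. Proposition~\ref{prop:relative} shows that $\pi_m\Gamma\to\pi_mG$ is bijective for $m\geq2$ and injective for $m=1$. The image of $\pi_1\Gamma$ is $L\cap\wt\Gamma^0$, which equals $\per^{-1}(V_\Gamma)$ by Proposition~\ref{prop:component}. This proves (i).

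Proposition~\ref{prop:period} gives $V_R=0$, and hence \eqref{eq:exact}. By Corollary~\ref{cor:closure}, $V_{\CR}$ is contained in $\overline\Pi$. If $U\subset\overline\Pi$ is a vector subspace, then $\sigma(U)$ is a path connected subset of $\wt{\CR}$ containing zero, so $U\subset V_{\CR}$. The open surjection $\alpha$ identifies $Q_p(X)=\wt G/\wt{\CR}$ with $V/\overline\Pi$. The formula for $\Lambda_p(X)$ follows from \eqref{eq:hu} and \eqref{eq:higher}.
\end{proof}

\subsection{Discrete periods}
\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(iii)}]
By (i) and (ii), condition (b) says that $\Pi\cap V_{\CR}=0$. By Corollary~\ref{cor:closure}, condition (f) says that $\Pi$ is closed.

A discrete subgroup of a Hausdorff group is closed, so (a) implies (f). If $\Pi$ is closed, the vector space $V_{\CR}\subset\Pi$ is countable and hence zero. Thus (f) implies (b).

Assume (b). Every finite dimensional subspace of $V$ lies in a space $U=\rho_*H_1(T,\R)$. The image of $H_1(T,\Z)$ is a full lattice in $U$ and is contained in $\Pi$. If $\Pi\cap U$ were not discrete, the identity component of its closure would be a nonzero subspace of $V_{\CR}$. This subspace would project to a subtorus of the quotient of $U$ by the lattice, and so would contain a nonzero lattice vector. That contradicts (b). Hence $\Pi$ meets each finite dimensional subspace in a discrete subgroup. Every subset of $\Pi$ is then closed in $V$, which proves (a).

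Assume (a), and let $\kappa:G\to\CR$ be a retraction, which exists by Hu's theorem. For a characteristic map $\chi:D\to G$, lift $\kappa\chi$ to $g:D\to\wt G$. The map $\alpha g$ has values in $\overline\Pi=\Pi$, so it is constant. Changing the lift, we make it zero. Then $\kappa\chi=u\nu g$ is accessible by Theorem~\ref{thm:deformation}. By Lemma~\ref{lem:extension}, $\kappa$ is accessible. Restricting an access homotopy to $\CR$ proves (c).

Assume (c), with homotopy $k_t$. Then $R$ is homotopy equivalent to $\CR$, which gives (e). Let $O$ be a neighborhood of zero in $\CR$. Choose a neighborhood $O_1$ and $\epsilon>0$ with $k_t(O_1)\subset O$ for $t\leq\epsilon$. Choose a neighborhood $O_2\subset O_1$ which contracts in $O_1$. We contract $O_2\cap R$ in $O\cap R$ by first following $k_t$ up to time $\epsilon$, and then following the image of this contraction under $k_\epsilon$. This proves (d).

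Finally, either (d) or (e) gives a neighborhood of zero in $R$ whose inclusion in $R$ is nullhomotopic. Lift the nullhomotopy to $\wt R$, starting from the inclusion of a neighborhood of zero. It ends in a discrete fiber of $u$, and $\alpha$ is constant along paths in $\wt R$. Hence there is an open neighborhood $O$ of zero in $\wt G$ with $\alpha(O\cap\wt R)=0$. By Corollary~\ref{cor:closure} and continuity, $\alpha$ vanishes on $O\cap\alpha^{-1}(\overline\Pi)$. The open set $\alpha(O)$ therefore meets $\Pi$ only in zero, which proves (a).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:zero} and Theorem~\ref{thm:range}\textup{(i)}]
For $p=0$, the family $x\mapsto[x]-[x_*]$ on $X$ induces the Dold--Thom isomorphism $H_1(X,\Z)\cong L$. Thus $\per$ is the natural map $H_1(X,\Z)\to H_1(X,\R)$, whose image is discrete. Theorem~\ref{thm:main} and Dold--Thom give the corollary.

By \cite[Corollary 6.3]{Hu}, $R_{n-1}(X)$ is closed, and for $n\geq3$ the group $\CR_{n-2}(X)$ is the kernel of the Abel--Jacobi map on $G_{n-2}(X)$. The first fact gives condition (b) for divisors. The second identifies condition (f) in codimension two with the stated property.
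\end{proof}

\section{Nondiscrete periods on Jacobians of genus four}\label{sec:jacobians}
Let $C$ be a very general curve of genus four, embedded in its Jacobian $J$ by a base point. Write $\mu:J\times J\to J$ for addition and $*$ for the Pontryagin product. Put $C^-=(-1)_*C$, and let $z=C-C^-$ be the Ceresa cycle. We study the family
\[
 \rho:J\longrightarrow G_1(J),\qquad\rho(a)=[a]*z-z.
\]
We show that it is injective on first homology, although a point of infinite order gives an Albanese induced cycle.

\subsection{The two trigonal pencils}
The rulings of the quadric containing the canonical model of $C$ cut out two base point free pencils $|D_1|,|D_2|$ of degree three. Regard $D_i$ as a zero-cycle on $J$, and let $s_i\in J$ be its sum. The difference $s_1-s_2$ is the normal function studied by Griffiths \cite{Griffiths}.

\begin{lemma}\label{lem:pencils}
The point $s_1-s_2$ has infinite order, and in $\operatorname{CH}_1(J)$ one has
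\begin{equation}\label{eq:relation}
 2\bigl([s_1]-[s_2]\bigr)*z=2\bigl([s_1]-[s_2]-D_1+D_2\bigr)*C.
\end{equation}
\end{lemma}
\begin{proof}
Consider the smooth intersections in $\PP^3$ of a cubic surface with a quadric $x_0x_1=x_2^2-t^2x_3^2$. Their parameter space is irreducible, dominates the moduli space of genus four curves, and contains points with $t=0$. The lines $x_0=0$, $x_2=\pm tx_3$ cut out two divisors of degree three. For $t\neq0$ they belong to the two different pencils, and for $t=0$ they coincide. Their difference is thus a nonzero section of the relative Jacobian which vanishes somewhere. It cannot be a torsion section, because the torsion subschemes are \'etale. It therefore has infinite order at a very general point.

Let $\varphi_i:C\to\PP^1$ be defined by $|D_i|$. Pulling back the diagonal of $\PP^1\times\PP^1$ gives a linear equivalence
\[
 \Delta_C+\Sigma_i\sim D_i\times C+C\times D_i
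\]
on $C\times C$, where $\Sigma_i$ is the residual curve. For $(x,y)\in\Sigma_i$, let $w$ be the third point of the fiber of $\varphi_i$. The map $(x,y)\mapsto w$ has degree two, and $\mu(x,y)=s_i-w$. Pushing forward by $\mu$ gives
\[
 \mu_*\Delta_C+2[s_i]*C^-=2D_i*C
\]
in $\operatorname{CH}_1(J)$. Subtracting the two identities proves \eqref{eq:relation}.
\end{proof}

\subsection{Loops of Ceresa cycles}
In this subsection homology has rational coefficients. Put $H=H_1(J)=H_1(C)$, so that $H_k(J)=\bigwedge^kH$ under the Pontryagin product. With $\theta=[C]\in\bigwedge^2H$, put
\[
 P_k=\textstyle\bigwedge^kH\big/\bigl(\theta\wedge\bigwedge^{k-2}H\bigr).
\]
The Hodge group of $J$ is $\operatorname{Sp}_8$. Hence $H$, $P_3$ and $P_4$ are irreducible Hodge structures, and $P_4$ has a nonzero component of type $(-4,0)$.

Let $Z=C\cup C^-$, and let $\mathcal E\subset H_3(J,Z)$ be the inverse image of $\Q[z]\subset H_2(Z)$. The extension of mixed Hodge structures
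\begin{equation}\label{eq:ceresa}
 0\longrightarrow\textstyle\bigwedge^3H\longrightarrow\mathcal E\longrightarrow\Q(1)\longrightarrow0
\end{equation}
represents the Abel--Jacobi invariant of $z$. We use Ceresa's theorem in the form that the primitive part of this invariant has infinite order for a very general curve \cite{Ceresa}, \cite[Sections 6, 8 and 10]{Hain}. Equivalently, the pushout of \eqref{eq:ceresa} to $P_3$ does not split.

\begin{proposition}\label{prop:injective}
The map $\rho_*:H\to L_1H_3(J)\otimes\Q$ is injective.
\end{proposition}
\begin{proof}
The kernel is a sub-Hodge structure by Lemma~\ref{lem:relations}. It is therefore enough to derive a contradiction from $\rho_*=0$.

We first show that the vanishing takes place on a threefold, following the Lefschetz argument of Friedlander and Mazur \cite{FM}. Apply Lemma~\ref{lem:relations} to $\rho|_C$, and choose a curve $C''\subset T''$, possibly disconnected, which carries $H_1(T'')$. There is a closed subvariety $S\subset T'$ of dimension at most two which contains $C\cup r_1(C'')\cup r_2(C'')$ and for which $H_1(S)\to H_1(T')$ is injective.

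To construct it, start with $S=T'$. If $k=\dim S\geq3$, choose a hypersurface section $S'$ of dimension $k-1$ containing these curves, the singular locus of $S$, and the components of smaller dimension. The complement $S\setminus S'$ is smooth and affine of pure dimension $k$. Thus $H_2(S,S')\cong H^{2k-2}(S\setminus S')=0$, and we replace $S$ by $S'$.

Each $\gamma\in H_1(C)$ now equals $(r_{1*}-r_{2*})\beta$ in $H_1(S)$, for some $\beta\in H_1(C'')$. The cycles parametrized by $S$ are supported on a closed subvariety $W\subset J$ of dimension at most three. Enlarge $W$ to contain $\mu(C\times Z)$. Since $\rho'r_1=\rho'r_2$, the class $\rho_*\gamma$ vanishes in $L_1H_3(W)\otimes\Q$. The cycle map to singular homology sends a loop in a family to the class it sweeps out \cite{FM}. Hence
\begin{equation}\label{eq:swept}
 \mu_*(\gamma\times[z])=0\ \text{ in }H_3(W)\qquad(\gamma\in H).
\end{equation}

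The map of pairs $\mu:C\times(J,Z)\to(J,W)$ induces a morphism of mixed Hodge structures $H\otimes\mathcal E\to H_4(J,W)$. By \eqref{eq:swept}, its image lies in $H_4(J)/\im H_4(W)$. The image of $H_4(W)$ in $H_4(J)$ equals that of a resolution of $W$ \cite[Section 8.2]{DeligneIII}. It has no component of type $(-4,0)$, since $\dim W\leq3$, and so it maps to zero in the irreducible Hodge structure $P_4$. We obtain a morphism
\[
 \mathcal E\longrightarrow\Hom(H,P_4).
\]
On $\bigwedge^3H$ it is $x\mapsto(\gamma\mapsto\gamma\wedge x)$. This restriction factors through a nonzero, hence injective, morphism $P_3\to\Hom(H,P_4)$. Polarizable Hodge structures are semisimple, so the injection has a retraction. Composing with it extends the projection $\bigwedge^3H\to P_3$ to a morphism $\mathcal E\to P_3$. This splits the pushout of \eqref{eq:ceresa}, contrary to Ceresa's theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:range}\textup{(ii)}]
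Choose a linear subspace $\PP^{p-1}\subset\PP^{n-4}$, and consider the family $\rho'(a)=\rho(a)\times\PP^{p-1}$ of $p$-cycles on $X=J\times\PP^{n-4}$. Exterior product with $\PP^{p-1}$ is injective on Lawson homology, by the projective bundle theorem \cite[Section 2]{FG}. Proposition~\ref{prop:injective} therefore shows that $\rho'_*:H_1(J,\R)\to V_p(X)$ is injective.

Let $w=2[s_1]-2[s_2]$, choose a lift $\wt w\in\wt Z(J)$, and put $v=\alpha_J(\wt w)$. The image of $v$ in $J$ is $2(s_1-s_2)$, which has infinite order. Thus $H_1(J,\Z)+\Z v$ is not discrete in $H_1(J,\R)$.

The zero-cycle $[s_1]-[s_2]-D_1+D_2$ has degree zero and sum zero. By \eqref{eq:relation}, $\rho'_*w$ is rationally equivalent to a cycle which is Albanese induced by the family $a\mapsto([a]*C-C)\times\PP^{p-1}$. Corollary~\ref{cor:closure} and Proposition~\ref{prop:period} give
\[
 \rho'_*v=\alpha(\rho'_*\wt w)\in\Pi_p(X).
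\]
Since also $\rho'_*H_1(J,\Z)\subset\Pi_p(X)$, the period group is not discrete. Theorem~\ref{thm:main}(iii) completes the proof.
\end{proof}

\begin{remark}
The vector $\rho_*v$ above does not lie in $L_1H_3(J)\otimes\Q$, because $\rho_*$ is injective and $v$ is irrational. On the other hand, a loop in a smooth projective parameter space has rational period. It follows that $L_1H_3(J)\otimes\Q$ is not spanned by such loops, even though $J$ is smooth and projective.
\end{remark}

\begin{remark}
Theorem~\ref{thm:main} expresses all homotopy groups of $R_p(X)$ through Lawson homology and its periods, but it does not compute these for a general variety. For smooth varieties, the comparison of $\pi_1R_p(X)$ with $\pi_1\CR_p(X)$ is left undecided in general only in codimension two. There Theorem~\ref{thm:range}(i) makes it equivalent to a statement about the Abel--Jacobi kernel, closely related to Nori's conjecture on codimension two cycles \cite{Nori}, which we do not prove. The conditions of Theorem~\ref{thm:main}(iii) do hold, for smooth $X$ and any $p$, whenever $L_pH_{2p+1}(X)\otimes\Q\to H_{2p+1}(X,\Q)$ is injective. Indeed, $\pi_1\CR_p(X)$ is then a torsion group by \cite[Proposition 8.4]{Hu}, and so has zero periods.
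\end{remark}

\end{document}
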